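\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\allowdisplaybreaks \numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\def\Jac{\mathop{\rm Jac}\nolimits}
\def\Gr{\mathop{\rm Gr}\nolimits}

\begin{document}

\title[Elliptic Monopoles]{Elliptic Monopoles, Monodromy and Spectral Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $SU(2)$ monopole of charge $3$ or $4$ is a limit of monopoles that have no symmetry and whose Nahm equations are nevertheless solved by elliptic functions. These come in families, and the approximating spectral curves may be taken to have algebraic coefficients apart from one overall scale. Charge $4$ is the threshold: in every higher charge the families of monopoles with non-simple Jacobian are confined to a nowhere dense set. Both results rest on the fact, proved here for all charges, that monopole spectral curves are Zariski dense and have full symplectic monodromy. A new two-parameter family of charge $3$ curves is given explicitly.
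\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

BPS monopoles are the finite energy solutions of the Bogomolny equation
$$F_A=*D_A\Phi$$
on $\RR^3$. For the gauge group $SU(2)$, the only one considered here, there has long been a complete construction in principle. Nahm \cite{nahm82} replaced the equation by a system of ordinary differential equations for $n\times n$ matrices, $n$ being the charge. Hitchin \cite{hi82,hi83} showed that a monopole is equivalent to a spectral curve $\cC\subset T\PP^1$ of arithmetic genus $g=(n-1)^2$, on whose Jacobian Nahm's equations become a straight line motion. Ercolani and Sinha \cite{es89} expressed this motion in theta functions.

The difficulty lies in finding the curve. It must satisfy $g$ conditions on its periods, and a certain real segment in its Jacobian must avoid the theta divisor. The second requirement does not follow from the first \cite{be10}. Beyond charge $2$ progress has come from symmetry. There are the axially symmetric curves \cite{hi82}, and the Platonic curves of \cite{hmm95,hs96}, which cover elliptic curves. Braden \cite{br11} showed that for a monopole with cyclic symmetry of order $n$ the motion is pulled back from an affine Toda curve of genus $n-1$. This reduction led to the genus $2$ solutions of \cite{bde11}, and further elliptic solutions were found by Braden and Disney-Hogg \cite{bdh23,bdh24}, who classified the charge $3$ curves with an elliptic quotient. The resulting list is short, and to our knowledge every curve on it has a symmetry. Braden \cite{br21} has also shown that a smooth monopole curve never has algebraic coefficients, so the most one can hope for is algebraic coefficients together with a transcendental scale. One would like to know how far such solutions extend. Is symmetry needed for the theta functions to reduce, and how much of the moduli space can be reached in this way?

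The present paper answers these questions. Suppose $n\ge3$ and $1\le k<g$. We show that families of monopoles whose motion lies in an abelian subvariety of dimension $k$ are dense in the moduli space precisely when
$$(n,k)=(3,1),\ (3,2),\ (3,3),\ (4,1),\ (4,8)$$
(Theorem \ref{main}). Here rotations and translations are not counted as parameters of a family. Thus \emph{every monopole of charge $3$ or $4$ is a limit of monopoles without symmetry whose Nahm equations are solved by elliptic functions}. For $n\ge5$, on the other hand, there is an open dense set in which only countably many monopoles, up to Euclidean motions, admit any reduction at all. We show further that a smooth monopole curve that is algebraic up to scale must give an elliptic motion, and that such curves are dense in charges $3$ and $4$ (Theorem \ref{arith}). These are statements about nonsingular monopoles: both of the transcendental requirements are met.

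After recalling the background (section 2) we solve the period conditions near the axially symmetric monopole (section 3). Enough coefficients remain free there to produce all the vanishing cycles of the two singular points of that curve, and this forces the monodromy to be the full symplectic group (section 4). The Ax-Schanuel theorem then shows that monopole curves satisfy no polynomial identity and bounds the dimension of any family on which the periods are further constrained (section 5). Sections 6 and 7 deduce the results just described. Section 8 gives an explicit two-parameter family for which the theta divisor condition becomes an elementary inequality. We end with a discussion, and an appendix bounds the number of isolated elliptic monopoles of higher charge.

Several of the methods have precedents. Elliptic motions on Jacobians of high genus are familiar from the KP equation \cite{kr80}. Proving density of non-simple Jacobians by a submersion onto a Grassmannian goes back to Green and to Colombo and Pirola \cite{cp90}, with a real version in \cite{dgf}. The use of Ax-Schanuel to decide between density and non-density is taken from \cite{bku,ets,ku}, where the families are algebraic. Monopole curves form a transcendental subset of codimension $g$ in their linear system, and the main new step is to show that this subset is in general position.

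\section{Monopoles}

Throughout $n\ge3$ and $g=(n-1)^2$. Let $(\eta,\zeta)$ denote the point $\eta\,d/d\zeta$ of $T\PP^1$, and let $V$ be the complex affine space of polynomials
$$P(\eta,\zeta)=\eta^n+a_2(\zeta)\eta^{n-2}+\ldots+a_n(\zeta),\qquad \deg a_r\le 2r .$$
Then $\dim V=g+4n-4$. Each $P$ defines a compact curve $\cC_P\subset T\PP^1$, and $V^\circ$ will be the set of $P$ for which this is smooth. Let $L^s(m)$ be the line bundle with transition function $\zeta^m\exp(-s\eta/\zeta)$. Hitchin's theorem \cite{hi83} identifies centred monopoles of charge $n$ with the reduced curves $\cC_P$ such that
\begin{itemize}
\item[\bf{H1}] $\cC_P$ is invariant under $\sigma:(\eta,\zeta)\mapsto(-\bar\eta/\bar\zeta^2,-1/\bar\zeta)$,
\item[\bf{H2}] $L^2$ is trivial on $\cC_P$ and $L(n-1)$ is real,
\item[\bf{H3}] $H^0(\cC_P,L^s(n-2))=0$ for $0<s<2$.
\end{itemize}
The first condition defines a real form $V_\RR$ of $V$. The second asks for nowhere vanishing functions $f_0$ on $\zeta\ne\infty$ and $f_1$ on $\zeta\ne0$ with
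\begin{equation}\label{section}
f_0=e^{-2\eta/\zeta}f_1 ,
\end{equation}
such that the constant $f_0\cdot\overline{f_1\circ\sigma}$ has sign $(-1)^{n-1}$.

The moduli space $M$ of centred monopoles is a connected hyperk\"ahler manifold of real dimension $4n-4$ \cite{do84,ah88}. We write
$$\chi:M\rightarrow V_\RR$$
for the injective map taking a monopole to its curve. This map is real analytic. Indeed for fixed $\zeta$ the polynomial $P(\cdot,\zeta)$ is the denominator of Donaldson's rational map \cite{hu85,ah88}, and so is holomorphic for one of the complex structures of the hyperk\"ahler metric. Being injective and analytic, $\chi$ is an immersion on an open dense set. Let $Y\subset V$ be the Zariski closure of $\chi(M)$. By analytic continuation $Y$ is irreducible, and it is also the Zariski closure of the image of any nonempty open subset of $M$.

For $P\in V^\circ$ the canonical bundle of $\cC_P$ is $K=\cO(2n-4)$, with basis of sections
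$$\omega_{r,l}=\frac{\zeta^r\eta^l\,d\zeta}{\partial_\eta P},\qquad 0\le l\le n-2,\quad 0\le r\le 2(n-2-l).$$
These embed the curve, which is therefore not hyperelliptic. Integration identifies $H_1(\cC_P,\RR)$ with the tangent space $H^0(\cC_P,K)^*$ of the Jacobian, and so gives it a complex structure $J$. Define a vector $u_P$ in this space by
\begin{equation}\label{defu}
u_P(\omega_{r,l})=-2\,\delta_{l,n-2}.
\end{equation}
Up to a choice of sign $L^s$ is the point $\exp(su_P/2)$ of $\Jac(\cC_P)$. Thus $L^2$ is trivial if and only if
\begin{equation}\label{ES}
u_P=c\quad\text{for some } c\in H_1(\cC_P,\ZZ).
\end{equation}
These are the Ercolani-Sinha constraints \cite{es89,hmr00}. For a monopole {\bf H3} implies that $c$ is primitive. If $P$ is real then $\sigma^*\omega_{0,n-2}=-\bar\omega_{0,n-2}$, while the other $\omega_{r,l}$ are permuted up to sign and conjugation. Hence $\sigma_*u_P=-u_P$.

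We say that the \emph{flow lies in} an abelian subvariety of $\Jac(\cC_P)$ if $u_P$ is tangent to it. A monopole with smooth curve is \emph{elliptic of degree $d$} if its flow lies in an elliptic curve $E$ with $E\cdot\Theta=d$. The name has its expected meaning. The Nahm matrices $T_1(s),T_2(s),T_3(s)$, up to conjugation, correspond to $L^s(n-2)$ under an algebraic isomorphism between the isospectral variety and the complement of the theta divisor \cite{hi83,be90}. For an elliptic monopole the trace of every polynomial in the $T_i(s)$ is therefore an elliptic function of $s$.

The group $\Gamma=PGL(2,\CC)\times\CC^*$ acts on $V$, the first factor by M\"obius transformations and the second by the rescaling
\begin{equation}\label{scale}
P(\eta,\zeta)\mapsto \kappa^nP(\eta/\kappa,\zeta),\qquad u_P\mapsto\kappa\, u_P .
\end{equation}
The stabilizer of $P\in V^\circ$ acts faithfully on $\cC_P$ and so is finite. Hence the $\Gamma$-orbits in $V^\circ$ all have dimension $4$ and are closed, and the orbits of the rotation group have real dimension $3$.

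\begin{lemma}\label{torelli}
An irreducible subvariety of $V^\circ$ whose curves are all isomorphic lies in one $\Gamma$-orbit.
\end{lemma}
\begin{proof}
On a given abstract curve there are finitely many possibilities for $\cO(1)$, because $\cO(2n-4)=K$. The direct image of $\cO_{\cC_P}$ on $\PP^1$ is $\bigoplus_{j=0}^{n-1}\cO(-2j)$, so $H^0(\cO(1))$ has basis $1,\zeta$ and $H^0(\cO(2))$ has basis $1,\zeta,\zeta^2,\eta$. Thus $\cO(1)$ determines $\zeta$ up to a M\"obius transformation, and $\eta$ up to scale and the addition of a quadratic in $\zeta$. Centring fixes the quadratic. The subvariety therefore lies in finitely many closed orbits, and so in one.
\end{proof}

\section{The axial monopole}

The axially symmetric monopole has spectral curve \cite{hi82}
$$P_*=\prod_{j=0}^{n-1}(\eta-x_j\zeta),\qquad x_j=i\pi\left(j-\frac{n-1}2\right).$$
Its only singularities are two ordinary $n$-fold points, above $\zeta=0$ and $\zeta=\infty$. We need a form of (\ref{ES}) that is valid near this singular curve. The equations below are those of Corrigan and Goddard \cite{cg81}, whose solution near $P_*$ was studied in \cite{ors82}. We derive what we shall use.

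For $P$ near $P_*$ the part of $\cC_P$ above the annulus $1/2\le|\zeta|\le2$ consists of $n$ sheets $\eta=\zeta\,x_j(\zeta)$, with $x_j(\zeta)$ close to $x_j$. Let $\gamma_j$ be the lift of the unit circle to the $j$-th sheet. Suppose $P=\chi(\mu)$ with $\mu$ near the axial monopole. The direct image of $L^2$ on $\PP^1$ is a vector bundle whose transition matrix depends continuously on $P$, and by {\bf H2} it has a one-dimensional space of sections for every $\mu$. We may therefore choose $f_0$ and $f_1$ in (\ref{section}), as polynomials of degree less than $n$ in the fibre coordinate, to depend continuously on $\mu$. At $P_*$ we take $f_0=(-1)^{n-1}$, $f_1=1$. Nearby then $f_0=(-1)^{n-1}e^{h_0}$ and $f_1=e^{h_1}$, where $h_0$ and $h_1$ are small holomorphic functions on polydiscs containing the parts $|\zeta|\le2$ and $|\zeta|\ge1/2$ of the curve. Taking logarithms in (\ref{section}) gives, on the $j$-th sheet,
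$$2\left(x_j(\zeta)-x_j\right)=h_1-h_0 .$$
The sum over the sheets of $h_0\eta^l/\partial_\eta P$ equals $\frac1{2\pi i}\oint h_0\eta^l\,d\eta/P$ and is holomorphic for $|\zeta|<2$. Hence $\sum_j\oint_{\gamma_j}h_0\,\omega_{r,l}=0$. The same holds for $h_1$, using the other chart, and we obtain the $g$ equations
\begin{equation}\label{CG}
\sum_{j=0}^{n-1}\oint_{\gamma_j}\left(x_j(\zeta)-x_j\right)\omega_{r,l}=0 .
\end{equation}
Their left-hand sides are holomorphic on a full neighbourhood of $P_*$ in $V$.

Call the coefficient of $\eta^l\zeta^a$ in $P$ (where $l\le n-2$) \emph{inner} if $2\le a\le 2(n-l)-2$, and \emph{outer} otherwise. There are $g$ inner and $4n-4$ outer coefficients. This is the division made in the generalized Legendre transform (see \cite{hmr00}). We claim that (\ref{CG}) may be solved for the inner coefficients. Put $x=\eta/\zeta$ and $p_*(x)=\prod_j(x-x_j)$. A variation of the inner coefficients has the form
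$$\dot P=\zeta^n\sum_{|m|\le n-2}R_m(x)\,\zeta^m,\qquad \deg R_m\le n-2-|m|,$$
and it gives $\dot x_j(\zeta)=-\sum_mR_m(x_j)\zeta^m/p_*'(x_j)$. At $P_*$ the $\omega_{r,l}$ have the same span as the differentials
$$\frac{q(x)\,\zeta^{-m}}{p_*'(x)}\,\frac{d\zeta}{\zeta},\qquad \deg q\le n-2-|m| .$$
The linearization of (\ref{CG}) is therefore
$$\sum_{j=0}^{n-1}\frac{R_m(x_j)\,q(x_j)}{p_*'(x_j)^2}=0\qquad\text{for all } m \text{ and all } q \text{ with }\deg q\le n-2-|m| .$$
The $x_j$ are purely imaginary, so the numbers $p_*'(x_j)^2$ are real and of one sign. Choosing $q(x)=\overline{R_m(-\bar x)}$ makes the numerators $|R_m(x_j)|^2$. Thus $R_m$ has $n$ zeros and vanishes, and the claim follows from the implicit function theorem.

Let $\cL_*$ be the resulting complex manifold of solutions, taken to be a small ball about $P_*$. It contains the image under $\chi$ of an open subset of $M$, and so contains a submanifold of $V_\RR$ of real dimension $4n-4=\dim_\CC\cL_*$. A holomorphic function on $\cL_*$ vanishing on such a totally real submanifold is zero. We have shown the following.

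\begin{lemma}\label{axial}
The variety $Y$ contains, as a Zariski dense subset, a complex manifold $\cL_*$ through $P_*$ on which the outer coefficients are coordinates.
\end{lemma}

\section{Monodromy}

We next find the singular curves in $\cL_*$, shrinking $\cL_*$ when necessary. Write $z=(\eta,\zeta)$ and
$$P=t_0+t_1\eta+t_2\zeta+O(|z|^2).$$
As $n\ge3$, the three coefficients $t_0,t_1,t_2$ are outer. Consider the germ at $(0,P_*)$ of
$$\Sigma=\{(z,P)\in\CC^2\times\cL_*\,:\,P(z)=0,\ dP(z)=0\}.$$
These equations may be solved for $t_0,t_1,t_2$, so $\Sigma$ is smooth of dimension $4n-5$. Its projection to $\cL_*$ is finite because the singularity of $P_*$ is isolated. The image is thus an irreducible hypersurface $\Delta_0$.

Above a general point of $\Delta_0$ the map $\Sigma\to\Delta_0$ is a local isomorphism at each preimage $(z,P)$. The kernel of its derivative is the kernel of the Hessian of $P$ at $z$, so $z$ is a node. The tangent hyperplane to $\Delta_0$ is $\{\dot P:\dot P(z)=0\}$. This hyperplane determines $z$, since the map
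$$z\mapsto\left[\partial_{t_0}P(z):\partial_{t_1}P(z):\partial_{t_2}P(z)\right]=[1:\eta:\zeta]+O(|z|^2)$$
is injective near $0$. The same argument at the other singular point gives a hypersurface $\Delta_\infty$. The tangent hyperplanes of $\Delta_0$ are close to $dt_0=0$, and those of $\Delta_\infty$ are close to $dt_\infty=0$, where $t_\infty$ is the coefficient of $\zeta^{2n}$. Hence $\Delta_0\ne\Delta_\infty$. The curves in $\cL_*\setminus(\Delta_0\cup\Delta_\infty)$ are smooth, and a general curve of either hypersurface has a single node, which is smoothed to first order in a transverse direction.

Fix a smooth curve $\cC$ of the family and put $H=H_1(\cC,\CC)$, with its intersection form. The fundamental group of $\cL_*\setminus(\Delta_0\cup\Delta_\infty)$ is generated by meridians of the two hypersurfaces. By the Picard-Lefschetz formula these act on $H$ as transvections
$$T_\delta(v)=v+\langle v,\delta\rangle\delta$$
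in vanishing cycles $\delta$. Since $\Delta_0$ is irreducible its meridians are conjugate, and so its vanishing cycles form, up to sign, one orbit of this local monodromy group. The same is true of $\Delta_\infty$.

Cut $\cC$ along the $\gamma_j$ into the parts $\cC_0$ and $\cC_\infty$ above $|\zeta|\le1$ and $|\zeta|\ge1$. The vanishing cycles of $\Delta_0$ span $H_1(\cC_0)$. To see this, solve $P(z)=0$ near $z=0$ in the form $t_0=h_\lambda(z)$, where $\lambda$ stands for the other coordinates on $\cL_*$. At $\lambda=0$ this function is $P_*$ times a unit. For general $\lambda$ the preceding paragraphs show that $h_\lambda$ is a Morse function with distinct critical values. The vanishing cycles of such a perturbation form a basis for the first homology of the Milnor fibre, which is connected \cite[\S2]{agv}, and $\cC_0$ is that fibre with $n$ collars attached. Likewise the vanishing cycles of $\Delta_\infty$ span $H_1(\cC_\infty)$. Let $N\subset H$ be the span of the $\gamma_j$. As both halves are connected $\dim N=n-1$. By the Mayer-Vietoris sequence the images of $H_1(\cC_0)$ and $H_1(\cC_\infty)$ together span $N^\perp$, and each of them contains $N$.

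Now let $\cG\subset Sp(H)$ be the identity component of the Zariski closure of the monodromy group over the smooth locus of $Y\cap V^\circ$. By Lemma \ref{axial} the singular locus of $Y$ meets $\cL_*$ in a proper analytic subset, which our loops may avoid. The $T_\delta$ are unipotent, so $\cG$ contains the local monodromy group. By Deligne's semisimplicity theorem \cite[\S4.2]{de71}, $H$ is a direct sum of irreducible $\cG$-modules. The operator $T_\delta-1$ has image $\CC\delta$ and preserves each summand, so $\delta$ lies in one summand. All the vanishing cycles of $\Delta_0$ then lie in one summand $H'$, and those of $\Delta_\infty$ lie in one summand $H''$. Both contain $N\neq0$, whence $H'=H''\supset N^\perp$. It follows that
$$H'^{\perp}\subset N\subsetneq N^\perp\subset H' .$$
Irreducibility of $H'$ gives $H'^\perp=0$. Thus $H$ itself is irreducible.

We finish with a form of the argument of Kazhdan and Margulis (see \cite[\S5]{de74}). Let $O$ be the closure of the cone over the orbit $\cG\delta$. It is an irreducible variety spanning $H$, and $T_w\in\cG$ for every $w\in O$. A general pair $v,w\in O$ has $\langle v,w\rangle\ne0$. Applying the transvections $T_{tw}$ to $v$ shows that the plane spanned by $v$ and $w$ lies in $O$. By continuity this holds for all pairs, so $O$ is a linear space and equals $H$. Transvections generate the symplectic group, and we have proved

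\begin{theorem}\label{monodromy}
The monodromy group of the family of curves over the smooth locus of $Y\cap V^\circ$ is Zariski dense in $Sp(2g,\CC)$.
\end{theorem}

\section{Periods and transcendence}

Call $P\in V^\circ$ \emph{generic} if the Mumford-Tate group of $\Jac(\cC_P)$ is the full group $GSp(2g)$, and call a monopole generic if its curve is. The Jacobian then has endomorphism ring $\ZZ$. In particular it is simple, and the curve, not being hyperelliptic, has no nontrivial automorphism. We shall use three known results. In the last two $B\subset V^\circ$ is a smooth irreducible locally closed subvariety and $\cG_B$ is the identity component of the Zariski closure of its monodromy group.
\begin{itemize}
\item[\bf{P1}] The points that are not generic form a countable union of closed algebraic subvarieties of $V^\circ$ \cite{cdk95}.
\item[\bf{P2}] $\cG_B$ is a normal subgroup of the derived Mumford-Tate group of a very general point of $B$ \cite{an92}. If $\cG_B$ is trivial then the polarized Hodge structure is locally constant on $B$ \cite[\S4.1]{de71}.
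\item[\bf{P3}] (Ax-Schanuel, \cite[Theorem A]{bcfn}, \cite[Theorem 1.1]{bt}.) Suppose $\cG_B=Sp(2g)$. Let $\mathcal F\to B$ be the algebraic bundle of symplectic frames of the de Rham homology, with its flat Gauss-Manin connection. Let $\mathcal W\subset\mathcal F$ be an algebraic subvariety and $U$ an irreducible component of its intersection with a horizontal leaf. If the projection of $U$ is Zariski dense in $B$ then $\dim\mathcal W\ge\dim U+\dim Sp(2g)$.
\end{itemize}
By Theorem \ref{monodromy} and {\bf P2}, $Y$ contains generic points. So neither the discriminant nor any of the subvarieties in {\bf P1} contains $Y$. The monopoles that are not generic therefore lie in a countable union of proper analytic subsets of $M$, and generic monopoles are dense.

Let $P_0=\chi(\mu)$ be a smooth monopole curve with Ercolani-Sinha cycle $c$, and identify the complex homology of all nearby curves with $H=H_1(\cC_{P_0},\CC)$. For $P$ near $P_0$ the kernel of the integration map $H\to H^0(\cC_P,K)^*$ is a Lagrangian subspace $F_P$, which depends holomorphically on $P$. The complex solutions of the constraints form the analytic germ
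$$\cL=\{P\,:\,u_P=c \text{ in } H/F_P\}.$$
An integral cycle that varies continuously is constant, so $\cL$ contains the curves of all monopoles near $\mu$.

\begin{lemma}\label{bound}
Suppose $P_0$ is generic. Let $Z\subset\cL$ be an irreducible analytic germ at $P_0$, with Zariski closure $\overline Z$ in $V^\circ$. Suppose that for $P\in Z$ the space $F_P$ lies in an algebraic subvariety $X$ of codimension $e\ge0$ in the Lagrangian Grassmannian of $H$. Then either $\dim Z\le3$ or
$$\dim Z\le\dim\overline Z-g-e\le 4n-4-e .$$
\end{lemma}
\begin{proof}
By (\ref{scale}) rescaling takes us out of $\cL$. So if $Z$ lies in a $\Gamma$-orbit then $\dim Z\le3$. Suppose it does not, and let $B$ be the smooth locus of $\overline Z$. Since $P_0\in\overline Z$, a very general point of $B$ is generic by {\bf P1}. By {\bf P2} the group $\cG_B$ is either trivial or $Sp(2g)$. Torelli's theorem and Lemma \ref{torelli} exclude the first possibility.

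Let $\mathcal D$ be the variety of pairs $(F,u)$ with $F\subset H$ Lagrangian and $0\ne u\in H/F$. The group $Sp(H)$ acts transitively on $\mathcal D$, and the conditions $F\in X$, $u=c$ define a subvariety of codimension $g+e$. Regard a point of $\mathcal F$ as a symplectic isomorphism from the de Rham homology of $\cC_P$ to $H$. The Hodge filtration and the vector (\ref{defu}) are algebraic in $P$, so taking their images defines an algebraic $Sp(H)$-equivariant map $\mathcal F\to\mathcal D$. The preimage $\mathcal W$ of our subvariety has
$$\dim\mathcal W=\dim B+\dim Sp(2g)-g-e .$$
The flat identification of homology groups lifts $Z\cap B$ into the intersection of $\mathcal W$ with a horizontal leaf. As $Z\cap B$ is Zariski dense in $B$, {\bf P3} gives the result.
\end{proof}

Choose a generic $\mu$ at which $\chi$ is an immersion. The complexification of $\chi$ embeds a complex ball of dimension $4n-4$ in $\cL$. Call its image $Z$; then $\overline Z=Y\cap V^\circ$. The lemma with $e=0$ gives $\dim Y\ge 4n-4+g=\dim V$. Thus we have

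\begin{theorem}\label{dense}
No nonzero polynomial in the coefficients of $a_2,\ldots,a_n$ vanishes on all centred monopole curves of charge $n$. Outside a countable union of proper analytic subsets of $M$ the spectral curve is smooth, and its Jacobian is simple with Mumford-Tate group $GSp(2g)$.
\end{theorem}

The same argument takes care of {\bf H3}. Call a monopole $\mu$ \emph{regular} if its curve is smooth, $\chi$ is an immersion at $\mu$, and the germ $\cL$ coincides as a set with the image of the complexification of $\chi$. This is an open condition. The complexification is an embedding that commutes with conjugation. So near a regular $\mu$ \emph{every real point of $\cL$ is the curve of a monopole close to $\mu$}. Now for the generic $\mu$ chosen above, Lemma \ref{bound} shows that every component of $\cL$ has dimension at most $4n-4$. The ball $Z$ is therefore a component, and it meets the others in a proper analytic subset, which cannot contain all its real points. Hence there are regular monopoles arbitrarily near $\mu$, and the regular monopoles are dense in $M$.

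\section{Reduction of the flow}

Let $\mu$ be regular. For $1\le k<g$ and a subspace $W\subset H$ of dimension $2k$ put
$$Z_W=\{P\in\cL\,:\,\dim(F_P\cap W)\ge k\}.$$
Call $W$ \emph{admissible} at $\mu$ if it is the complexification of a $J$-invariant subspace of $H_1(\cC_{\chi(\mu)},\RR)$. Then $W$ is symplectic and $\chi(\mu)\in Z_W$. Abelian subvarieties of dimension $k$ correspond to the admissible $W$ that are defined over $\QQ$.

A Lagrangian $F$ meeting a symplectic $W$ in dimension $k$ is the sum of a Lagrangian of $W$ and one of $W^\perp$. Such $F$ form a subvariety of codimension
$$\tfrac12g(g+1)-\tfrac12k(k+1)-\tfrac12(g-k)(g-k+1)=k(g-k).$$
If $\mu$ is generic, Lemma \ref{bound} therefore gives
\begin{equation}\label{expected}
\dim_{\chi(\mu)}Z_W\le\max\{3,\ 4n-4-k(g-k)\}\qquad\text{for all $k$ and all admissible $W$}.
\end{equation}
Let $\Omega\subset M$ be the set of regular monopoles that satisfy (\ref{expected}) and whose curves have no nontrivial automorphism. It is invariant under rotations, and it is dense because it contains the generic regular monopoles. It is also open. For suppose $\mu_i\to\mu\in\Omega$ and that (\ref{expected}) fails at $\mu_i$ for $W_i$. On a subsequence $k$ is constant and $W_i$ converges to a subspace $W$ admissible at $\mu$. The spaces $Z_W$ are the fibres of a holomorphic map to the Grassmannian, so $\dim_PZ_W$ is upper semicontinuous in $(P,W)$. Then (\ref{expected}) fails at $\mu$, a contradiction.

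A nontrivial spatial symmetry of a monopole, composed with $\sigma$ if it reverses orientation, is a nontrivial automorphism of its curve. So no monopole in $\Omega$ has any symmetry.

\begin{theorem}\label{main}
Let $n\ge3$, $1\le k<g$ and $\rho=4n-7-k(g-k)$.
\begin{enumerate}
\item Suppose $\rho>0$, that is $(n,k)$ is one of $(3,1)$, $(3,2)$, $(3,3)$, $(4,1)$, $(4,8)$. Then every nonempty open subset of $M$ contains a family of monopoles without symmetry, depending on $\rho$ parameters besides rotations, whose flows lie in abelian subvarieties of dimension $k$.
\item In all other cases the open dense set $\Omega$ contains, up to rotations, at most countably many monopoles whose Jacobian has an abelian subvariety of dimension $k$.
\end{enumerate}
In particular two-parameter families of elliptic monopoles are dense in charge $3$, and one-parameter families are dense in charge $4$. For $n\ge5$ every connected family of monopoles in $\Omega$ with non-simple Jacobians consists of rotations of one monopole.
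\end{theorem}

\begin{proof}
The list in (1) follows from $k(g-k)\ge g-1=n^2-2n$, which exceeds $4n-7$ when $n\ge5$, and inspection of $n=3,4$. The value $\rho=0$ does not occur.

For (1) we work near an arbitrary $\mu\in\Omega$. The involution $\sigma_*$ reverses the intersection form. So its eigenspaces $H^\pm\subset H$ are Lagrangian. They are defined over $\QQ$, they are the same for all nearby real curves, and $c\in H^-$. The Hermitian form $i\langle v,\bar v\rangle$ is definite on $F_P$ and zero on $H^\pm$. Hence $F_P$ is the graph of an isomorphism
$$\tau_P:H^-\rightarrow H^+$$
that depends holomorphically on $P$. For real $P$ the complex structure $J$ anticommutes with $\sigma_*$. As $F_P$ is spanned by the vectors $v+iJv$, we then have $\tau_P=iJ$ on $H^-$.

Fix a rational subspace $W^-\subset H^-$ of dimension $k$ containing $c$, and define
\begin{equation}\label{psi}
\Psi:\cL\rightarrow\Gr_k(H^+),\qquad \Psi(P)=\tau_P(W^-).
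\end{equation}
This is a holomorphic map between manifolds of dimensions $4n-4$ and $k(g-k)$. It takes a real point $P$ to the real subspace $JW^-$. The space $W=W^-\oplus\Psi(\chi(\mu))$ is admissible at $\mu$, and the fibre of $\Psi$ through $\chi(\mu)$ lies in $Z_W$. By (\ref{expected}) this fibre has dimension at most $4n-4-k(g-k)$. So $\Psi$ has rank $k(g-k)$ outside a proper analytic subset of $\cL$, and in particular at real points arbitrarily close to $\chi(\mu)$. At these points $\Psi\circ\chi$ is a submersion from $M$ to the real Grassmannian.

Rational subspaces are dense in the real Grassmannian. There are therefore submanifolds of $\Omega$ of dimension $4n-4-k(g-k)=\rho+3$, arbitrarily close to $\mu$, on which $JW^-$ is constant and rational. On each of them $W^-\oplus JW^-$ is rational and $J$-invariant, and it contains $c=u_P$. It defines an abelian subvariety of dimension $k$ in which the flow lies.

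For (2) cover $\Omega$ by countably many open sets on which the homology is trivialized. On each there are countably many rational subspaces $W$ of dimension $2k$. Suppose one of these is admissible at $\mu$. By (\ref{expected}) the real points of $Z_W$ near $\chi(\mu)$ form a real analytic set of dimension at most $3$. This set is invariant under small rotations, whose orbits have dimension $3$. So $\mu$ is isolated in its intersection with a slice transverse to the orbits. Each $W$ thus accounts for at most countably many orbits. The last assertion of the theorem follows because a countable connected subset of the metrizable space $\Omega/SO(3)$ is a point.
\end{proof}

\section{Algebraic coefficients}

Call a monopole with smooth curve \emph{arithmetic} if its polynomial is $\kappa^nP_1(\eta/\kappa,\zeta)$, where $\kappa$ is real and $P_1$ has algebraic coefficients. The tetrahedral and cubic monopoles of \cite{hmm95} are examples. In \cite{br21} W\"ustholz's analytic subgroup theorem was used to show that $\kappa$ cannot be algebraic. The same theorem restricts $P_1$, and we use it in the following form \cite{wu89}. Let $A$ be an abelian variety over $\overline\QQ$, let $\mathfrak b$ be a subspace of its Lie algebra defined over $\overline\QQ$, and let $v\in\mathfrak b\otimes\CC$ be such that $\exp v$ is an algebraic point. Then $v$ is tangent to an abelian subvariety whose Lie algebra is contained in $\mathfrak b$.

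\begin{theorem}\label{arith}
Every arithmetic monopole is elliptic, and every elliptic monopole in $\Omega$ is a limit of arithmetic monopoles of the same degree. Consequently arithmetic monopoles without symmetry are dense in charges $3$ and $4$.
\end{theorem}
\begin{proof}
For the first statement take $A=\Jac(\cC_{P_1})$ and let $\mathfrak b$ be the line spanned by $u_{P_1}$, which is defined over $\overline\QQ$ by (\ref{defu}). The nonzero period $c=\kappa\,u_{P_1}$ lies in $\mathfrak b\otimes\CC$ and $\exp c=0$. Hence $\mathfrak b$ is the Lie algebra of an elliptic curve.

For the second let $\mathcal E_d\subset V^\circ$ be the set of $P$ such that $u_P$ is tangent to an elliptic subgroup of degree $d$ in $\Jac(\cC_P)$. Such subgroups have a fixed Hilbert polynomial, and so are parameterized by a scheme of finite type over $\QQ$. Tangency to $u_P$ is an algebraic condition. By Chevalley's theorem $\mathcal E_d$ is constructible over $\QQ$. Then $\mathcal E_d\cap V_\RR$ is semialgebraic over $\QQ$, and its points with algebraic coordinates are dense in it.

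Let $\mu\in\Omega$ be elliptic of degree $d$, and choose algebraic points $P_i\in\mathcal E_d\cap V_\RR$ converging to $\chi(\mu)$. The homology of the elliptic curve belonging to $P_i$ is a primitive rank two sublattice $\Lambda_i$ of the integral homology. It has area $d$ in the metric given by the polarization. These metrics converge, so only finitely many lattices occur and we may assume $\Lambda_i=\Lambda$ for all $i$. The real plane spanned by $\Lambda$ is the complex line through $u_{P_i}$, and in the limit it contains $c$. Thus $c=\kappa_iu_{P_i}$ with $\kappa_i\to1$. The number $\kappa_i$ is real, because $\sigma_*$ is antilinear and changes the sign of both $c$ and $u_{P_i}$. By (\ref{scale}) the polynomials $\kappa_i^nP_i(\eta/\kappa_i,\zeta)$ are real points of $\cL$ converging to $\chi(\mu)$. Since $\mu$ is regular they are, for large $i$, the curves of monopoles converging to $\mu$. The final statement now follows from Theorem \ref{main}.
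\end{proof}

Observe that $-2\kappa$ is the integral over $c$ of the differential $\omega_{0,n-2}$ of $P_1$. The one transcendental number in an arithmetic spectral curve is thus a period of an elliptic curve over $\overline\QQ$.

\section{An explicit family}

We now construct a family with $n=3$ and $d=6$. It retains a symmetry of order two, which lets us use Goursat's reduction of genus $2$ integrals \cite{go85}. For real $a,b,m$ put
$$A=x^3+ax+b,\qquad B=x^3+3mx^2+4h,\qquad h=b+am,$$
and suppose that $AB$ has no repeated root. Since $B(m)=4A(m)$, the numbers $h$, $A(m)$ and $4a^3+27b^2$ are then nonzero. Write
$$AB=p^2-Q$$
with $p$ a monic cubic and $\deg Q\le2$. We assume that $Q$ has degree two and is nonnegative on $\RR$, so that $Q=4(\alpha x+\beta)(\alpha x+\bar\beta)$ with $\alpha>0$ and $\beta\in\CC$. Our curve, which we do not centre, is
\begin{equation}\label{family}
\cC:\quad p(x)+\zeta^2(\alpha x+\beta)+\zeta^{-2}(\alpha x+\bar\beta)=0,\qquad x=\frac{\eta}{\kappa\zeta}.
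\end{equation}
The scale is
\begin{equation}\label{kappa}
\kappa=\int_I\frac{dv}{\sqrt{G(v)}},\qquad G(v)=v(v-a)^2+\frac{(mv+b)^3}{h},
\end{equation}
where $I$ is any component of $\{v\in\RR:G(v)\ge0\}$.

Condition {\bf H1} is clear. The quotient of $\cC$ by $(\eta,\zeta)\mapsto(-\eta,-\zeta)$ is the genus $2$ curve $\cC':y^2=AB$, on which
$$\zeta^2=\frac{y-p}{2(\alpha x+\beta)} .$$
This function has degree three, with a double zero at the point $\infty_+$ where $y\sim x^3$ and a double pole at the other infinite point $\infty_-$. Its remaining zero and pole are the two branch points of the cover. So $\cC$ has geometric genus $4$ and is smooth.

There are two maps of degree three from $\cC'$ to elliptic curves. Put
$$v=\frac{x^2(ax-3b)}{B},\qquad w=\frac{h\,(x^3+4ax-8b)\,y}{B^2},\qquad t=\frac{A}{x-m}.$$
One finds $v-a=-h(3x^2+4a)/B$ and $mv+b=h(x^3+4b)/B$, and the identity
$$x^2(ax-3b)(3x^2+4a)^2+(x^3+4b)^3=(x^3+4ax-8b)^2A$$
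gives $w^2=G(v)$. Also $dv/dx=3hx(x^3+4ax-8b)/B^2$. We thus have a map $\varphi$ onto $E:w^2=G(v)$ with $\varphi^*(dv/w)=3x\,dx/y$. The fibre equation $vB-x^2(ax-3b)=0$ has no linear term, so $1/x$ has trace zero. Therefore
\begin{equation}\label{trace}
\varphi_*\frac{dx}{y}=0,\qquad \varphi_*\frac{x\,dx}{y}=\frac{dv}{w}.
\end{equation}
Evaluating the discriminant of $x^3+(a-t)x+b+mt$ in terms of its root $x$ gives
$$t\left[4(t-a)^3-27(mt+b)^2\right]=\left(y\,\frac{dt}{dx}\right)^2 .$$
This defines the second map $\varphi'$, under which the holomorphic differential pulls back to $dx/y$. Both maps are ramified and of prime degree. Hence $\varphi^*$ embeds $E$ in $\Jac(\cC')$ and the kernel of $\varphi'_*$ is connected. By (\ref{trace}) this kernel is $\varphi^*E$.

The bundle $L^s$ descends to $\cC'$, where it has transition function $e^{-s\kappa x}$. Taking residues at $\infty_+$ shows that its Abel coordinates with respect to $dx/y$ and $x\,dx/y$ are $(0,\pm\kappa s)$. The real period of $dv/w$ is $2\kappa$. So by (\ref{trace}), as $s$ runs from $0$ to $2$ the bundle $L^s$ goes once around the identity component of $E(\RR)$, and $L^2$ is trivial. The polynomial $AB$ is negative for some real $x$, and the points of $\cC'$ above such an $x$ are fixed by $\sigma$. There $f_0\,\overline{f_1\circ\sigma}=e^{-2\kappa x}|f_1|^2>0$. Thus {\bf H2} holds.

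Separating sections into even and odd parts gives
$$H^0(\cC,L^s(1))=H^0(\cC',L^s(\infty_+))\oplus H^0(\cC',L^s(\infty_-)).$$
So {\bf H3} fails exactly when $L^{\pm s}=\cO(r-\infty_+)$ for some $s\in(0,2)$ and some point $r\neq\infty_+$. The class $\xi=r-\infty_+$ lies in $\varphi^*E$ if and only if $\varphi'(r)=\varphi'(\infty_+)$. The fibre of $\varphi'$ through $\infty_+$ is $2\infty_++r$, where $x(r)=m$ and $y(r)=\pm2A(m)$. There is thus just one class $\xi$ to consider, and it is a real point of $E$. The group $E(\RR)$ has at most two components, so $\xi$ lies on the identity component if and only if $3\xi=\varphi(r)-\varphi(\infty_+)$ does. The points $\varphi(\infty_+)$ and $\varphi(r)$ have $v$-coordinates $a$ and $v(m)$. We have proved

\begin{theorem}\label{example}
Under the stated assumptions on $AB$ and $Q$, the curve (\ref{family}), (\ref{kappa}) is the spectral curve of a monopole if and only if
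$$a\qquad\text{and}\qquad v(m)=\frac{m^2(am-3b)}{4(m^3+am+b)}$$
lie in different components of $\{v\in\RR:G(v)\ge0\}$. The monopole is then elliptic.
\end{theorem}

For example $(a,b,m)=(-27,9,-2/3)$ gives
$$p=x^3-x^2-14x+\tfrac{143}2,\qquad Q=71x^2+914x+\tfrac{16561}4>0 .$$
Here $a<-9<v(m)=-27/721$ and $G(-9)=-2791$, so this is a monopole. All the conditions hold for nearby $(a,b,m)$. After removing the scaling of $x$ two parameters remain.

When $m=0$ the curve is a rotation of the dihedral curve $\eta^3+\alpha_2\eta\zeta^2+\alpha_3(\zeta^6-1)=0$ studied in \cite{bdh23}. When $Q$ has no real root, as in the example, the map $\cC\to E$ is not the quotient by any group. Indeed the branch points of $\cC\to\cC'$ then have non-real $x$, so a fibre above $v=0$ contains both ramified points ($x=0$) and unramified points ($x=3b/a$).

\section{Discussion}

Whether monopoles with reducible theta functions are plentiful is decided by comparing two numbers: the $4n-7$ shape parameters of a monopole, and the $k(g-k)$ conditions for an abelian subvariety of dimension $k$. Several known families have exactly the dimension $\rho$ of Theorem \ref{main}. These include the two-parameter elliptic family of charge $3$ in \cite{bdh23}, the one-parameter genus $2$ family of \cite{bde11}, and the one-parameter tetrahedral family of charge $4$ in \cite{hs96}. Each is now seen to be one of a dense collection of families of the same dimension, most of them without symmetry. From charge $5$ onwards, families such as the Toda families of \cite{br11} are exceptional and must lie outside $\Omega$.

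Two questions remain open. Our density argument does not say which degrees $d$ occur, nor the least degree of an elliptic monopole without symmetry. And for $n\ge5$ we have not shown that the isolated elliptic monopoles in $\Omega$ are nowhere dense. By Theorem \ref{arith} they are rotations of arithmetic monopoles, and the question is one of Zilber-Pink type. The appendix shows that they are sparse.

\appendix

\section{Isolated elliptic monopoles}

We use the theorem of Pila and Wilkie \cite[Theorem 1.10]{pw06}. Let $X$ be a compact subanalytic subset of a real affine space, and let $X^{\rm alg}$ be the union of its connected semialgebraic subsets of positive dimension. For each $\epsilon>0$ there is a subanalytic $X_\epsilon\subset X^{\rm alg}$ such that $X\setminus X_\epsilon$ has $O(D^\epsilon)$ rational points of height at most $D$.

\begin{theorem}
Let $n\ge5$ and $\epsilon>0$. Every nonempty open subset of $M$ has a nonempty open subset that contains, up to rotations, only $O(D^\epsilon)$ elliptic monopoles of degree at most $D$.
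\end{theorem}
\begin{proof}
Take $k=1$ in (\ref{psi}), so that $\Psi(P)$ is the line through $\tau_Pc$. This is constant under small rotations, and by (\ref{expected}) $\Psi\circ\chi$ has rank $4n-7$ on an open dense set. In the given open set choose a small closed analytic ball $S\subset\Omega$, of dimension $4n-7$ and transverse to the rotations, which $\Psi\circ\chi$ embeds in a rational affine chart of the real projective space of $H^+$. Let $X$ be its image.

Suppose $\mu\in S$ is elliptic of degree $d$, and complete $c$ to a basis $c,\lambda$ of the lattice of its elliptic curve. On this plane $\sigma_*$ is the reflection that negates $c$. So $\lambda+\sigma_*\lambda$ is an integral multiple of length $2d/|c|$ in the real line through $Jc$, and $\mu$ gives a rational point of $X$ of height $O(d)$.

Next suppose the image of $\mu\in S$ lies in $X^{\rm alg}$. It is then the end of an arc in $X$ that lies on an algebraic curve $C$. The germ $\Psi^{-1}(C)$ at $\chi(\mu)$ contains the rotations of the corresponding arc in $S$, and so has dimension at least $4$. Lagrangians transverse to $H^+$ are the graphs of symmetric matrices $\tau$, and the linear map $\tau\mapsto\tau c$ is onto $H^+$. Hence the condition that $\tau c$ lie in the cone over $C$ has codimension $g-2$. If $\mu$ were generic, Lemma \ref{bound} would give $4\le 4n-2-g$, which is false for $n\ge5$.

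Generic monopoles are dense in $S$, so $X_\epsilon$ has empty interior in $X$. Being subanalytic it is nowhere dense. The small rotations of an open subset of $S$ whose image avoids $X_\epsilon$ form the required open set.
\end{proof}

\end{document}
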